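# Testing for a quadratic term in functional regression: exact distributions, general predictors and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horváth and Reeder derived a chi-square limit for a test of linear against quadratic scalar-on-function regression. They assumed Gaussian predictors, distinct leading eigenvalues and a fixed number $p$ of principal components. We remove these three restrictions. For Gaussian predictors, their approximation holds uniformly over all covariance and slope functions if $p=o(N^{1/3})$, and this order is sharp. If the errors are normal as well, the $F$ statistic of the same regression has an exact $F$ distribution. For non-Gaussian predictors, their test can reject a true hypothesis with probability tending to one. We construct a test without tuning parameters whose asymptotic size is correct for every square integrable predictor and slope. Under moment conditions it is consistent against every identifiable quadratic term, and it attains the minimax separation rate when the unknown eigenvalues decay polynomially or exponentially.

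## 1. Introduction and results

When a number is to be predicted from a curve, the functional linear model is usually tried first, but it need not be adequate. Yao and Müller [18], for example, included a quadratic term when predicting the fat content of meat from absorbance spectra. Their model is

$$
Y_n=\mu+\langle k,X_n^c\rangle+Q_h(X_n^c)+\varepsilon_n,\qquad Q_h(x)=\int_0^1\!\!\int_0^1h(s,t)x(s)x(t)\,ds\,dt. \tag{1.1}
$$

Here $1\le n\le N$, $X_n^c=X_n-EX_n$, the functions $k$ and $h$ are square integrable, and $h$ is symmetric. The question is whether

$$H_0:\ h=0$$

can be rejected when $k$ is unknown.

Horváth and Reeder [7] regress $Y_n$ on the first $p$ empirical principal component scores and their products. They prove that the resulting statistic $U_N$ converges to $\chi^2(p(p+1)/2)$ under $H_0$, provided that $X_n$ is Gaussian, $p$ is fixed and the $p+1$ largest eigenvalues are distinct.

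Omnibus tests of the linear model were developed by Patilea *et al.* [13] and Cuesta-Albertos *et al.* [4]. The former need convergence rates for an estimator of $k$. The latter assume, among other things, absolutely summable coefficients of $k$ and simple, eventually convex eigenvalues of order $O(j^{-4}\log j)$, which excludes Brownian motion. Hilgert *et al.* [6] obtained minimax tests of $k=0$, where no unknown slope remains under the null. Lundborg *et al.* [12] tested the significance of an additional predictor, and showed that working with in-sample errors makes spacing conditions on eigenvalues unnecessary. We use that principle too. We know of no earlier test of $H_0$ that is valid for all square integrable predictors and slopes, and of no minimax result for $H_0$.

We write $\|\cdot\|$ for the $L^2$ norm of a function or kernel, $|\cdot|$ for the Euclidean norm, and $\|\xi\|_s=(E|\xi|^s)^{1/s}$. Let $C$ be the covariance operator of $X_1$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and eigenfunctions $v_j$. Put

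$$
\mathbf Xu=(\langle X_n-\bar X,u\rangle)_{n\le N},\qquad \hat C=N^{-1}\mathbf X^*\mathbf X .
$$

The eigenvalues of $\hat C$ are $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$, and its eigenfunctions $\hat v_j$ are chosen as measurable functions of $\hat C$. The vectors $\mathbf u_j=(N\hat\lambda_j)^{-1/2}\mathbf X\hat v_j$ with $\hat\lambda_j>0$ are orthonormal and orthogonal to $\mathbf 1=(1,\dots,1)^T$.

Let $\mathbf P$ be the orthogonal projection onto the span of $\mathbf 1,\mathbf u_1,\dots,\mathbf u_q$. A *test space* is a subspace $\mathcal W$ of the range of $\mathbf I-\mathbf P$ that is determined by the predictors. Denote its dimension by $r$ and the projection onto it by $\mathbf H$. With $\mathbf M=\mathbf I-\mathbf P-\mathbf H$ and $\nu=N-1-q-r$, define

$$
S_N=\nu\,|\mathbf{HY}|^2/|\mathbf{MY}|^2 . \tag{1.2}
$$

The basic example is $\mathcal W_p=(\mathbf I-\mathbf P)\mathcal Q_p$, where $\mathcal Q_p$ is spanned by the coordinatewise products of $\mathbf X\hat v_i$ and $\mathbf X\hat v_j$, $i\le j\le p$. The regression of [7] corresponds to $q=p$ and $\mathcal W=\mathcal W_p$. If $\mathbf w$ is the centered quadratic part of its least squares fit, then

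$$
U_N=N|\mathbf w|^2/|\mathbf{MY}|^2. \tag{1.3}
$$

Statistics are set to zero where they are undefined. The $\chi^2(r)$ distribution function is denoted by $G_r$.

**Assumption 1.1.** The $X_n$ are independent and identically distributed, and $0<E\|X_1^c\|^2<\infty$.

**Assumption 1.2.** The $\varepsilon_n$ are independent and identically distributed, and independent of the predictors. They have mean zero, variance $\sigma^2>0$ and $\kappa=E\varepsilon_1^4/\sigma^4<\infty$.

**Theorem 1.1.** *Suppose that $H_0$ and Assumptions 1.1 and 1.2 hold, $X_1$ is Gaussian and $\lambda_p>0$. Let $q=p$, $\mathcal W=\mathcal W_p$ and $N\ge p(p+3)/2+2$. Then $r=p(p+1)/2$ almost surely, and the following hold.*

*(i) If the errors are normal, then $S_N/r$ has exactly the $F(r,\nu)$ distribution.*

*(ii) If $p=o(N^{1/2})$, then, uniformly in $\mu$, $k$ and the mean and covariance of $X_1$,*

$$
\sup_x|P(S_N\le x)-G_r(x)|\to0. \tag{1.4}
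$$

*(iii) Let $p=o(N^{1/2})$. If $p=o(N^{1/3})$, then (1.4) holds for $U_N$ with the same uniformity. Otherwise it fails for $U_N$, whatever $k$ and $C$ are.*

**Remark 1.1.** Part (iii) contains Theorem 1.1 of [7]. Part (i) holds conditionally on $\hat C$, so the test stays exact if $p$ is chosen from the $\hat\lambda_j$, for instance by the 85% rule. Läuter *et al.* [11] obtained exact tests with data-dependent scores from rotational invariance. Xia *et al.* [17] study $F$ tests in which the errors or the design are rotationally invariant. Here the fitted null model is misspecified, and it is the omitted part of the signal that is invariant.

Without Gaussianity the omitted part can invalidate the test (Example 2.1). We therefore separate $q$ from $p$ and take

$$
\hat q=\#\{j:\ N\hat\lambda_j>\operatorname{tr}\hat C\}. \tag{1.5}
$$

This is Kaiser's rule [9] of keeping the eigenvalues above their average, applied to the $N\times N$ matrix $\mathbf{XX}^*$. The key fact is Lemma 6.4: the rule costs only $o_P(N)$ degrees of freedom, while the total sum of squares of the omitted linear signal tends to zero for every $k\in L^2$.

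To allow unbalanced test spaces we use a kurtosis correction of the kind proposed by Calhoun [3]. With $\mathbf e=\mathbf{MY}$, let

$$
\delta=\frac1r\sum_nH_{nn}^2,\qquad \hat\kappa=\frac{N\sum_ne_n^4}{|\mathbf e|^4},\qquad \hat\omega^2=1+\frac{(\hat\kappa-3)\delta}{2},\qquad V_N=r+\frac{S_N-r}{\hat\omega}.
$$

Note that $0\le\delta\le1$. The distance of the quadratic term from the linear model is

$$
\rho(h)=\inf_{c,u}\|Q_h(X_1^c)-c-\langle u,X_1^c\rangle\|_2 .
$$

**Assumption 1.3.** $\kappa>1$, that is, $\varepsilon_1^2$ is not constant.

**Assumption 1.4.** There is a $K$ such that $\|\langle u,X_1^c\rangle\|_4\le K\|\langle u,X_1^c\rangle\|_2$ for all $u$.

**Assumption 1.5.** $\rho(h)>0$ for every nonzero symmetric finite linear combination $h$ of the kernels $v_i(s)v_j(t)$ with $\lambda_i\lambda_j>0$.

**Theorem 1.2.** *Suppose that $H_0$ and Assumptions 1.1 and 1.2 hold, and let $q=\hat q$.*

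*(i) If Assumption 1.3 holds and the test space satisfies*

$$
r/N\xrightarrow{P}0\quad\text{and}\quad\delta/r\xrightarrow{P}0, \tag{1.6}
$$

*then*

$$
\sup_x|P(V_N\le x\mid X_1,\dots,X_N)-G_r(x)|\xrightarrow{P}0 .
$$

*If $r\to\infty$ in probability, the second condition in (1.6) is automatic and the conclusion is uniform over $\|k\|\le R$, for each $R$.*

*(ii) Suppose that Assumptions 1.4 and 1.5 hold, $\lambda_p>0$ and $\mathcal W=\mathcal W_p$. If $p$ is fixed, then $S_N\xrightarrow{\mathcal D}\chi^2(p(p+1)/2)$. Moreover, (1.6) holds for every sequence $p=o(N^{1/2})$.*

We next let the predictors choose the test space, using kernel principal components (Schölkopf *et al.* [14]). Let $q=\hat q$ and $K_{nm}=\langle X_n-\bar X,X_m-\bar X\rangle^2$. Denote by $\hat\gamma_1\ge\hat\gamma_2\ge\cdots$ the eigenvalues of $N^{-1}(\mathbf I-\mathbf P)\mathbf K(\mathbf I-\mathbf P)$ on the range of $\mathbf I-\mathbf P$, continued by zeros. Let $\mathcal W^*$ be spanned by the first $r$ eigenvectors, where

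$$
r=\min\{d\ge\log N:\ N\hat\gamma_{d+1}\le d^{1/2}(\operatorname{tr}\hat C)^2\}. \tag{1.7}
$$

For $0<\alpha<1$, the test $\Psi_N$ uses $\mathcal W^*$ and rejects if $G_r(V_N)>1-\alpha$.

Assumption 1.4 implies $E\|X_1\|^4<\infty$. The random kernel $X_1^c(s)X_1^c(t)$ then has a covariance operator with summable eigenvalues $\gamma_1\ge\gamma_2\ge\cdots$. Define

$$
\overline\rho_N^{\,2}=\min_{d\ge\log N}\Big\{\frac1d\sum_{j>d}\gamma_j+\frac{d^{1/2}}N\Big\},\qquad
\underline\rho_N^{\,2}=\max_{d\le N}\min\Big\{\gamma_d,\frac{d^{1/2}}N\Big\}.
$$

**Assumption 1.6.** $\|Q_h(X_1^c)-EQ_h(X_1^c)\|_4\le K\rho(h)$ for all symmetric $h$.

**Theorem 1.3.** *Suppose that Assumptions 1.1–1.3 hold, and let $R>0$.*

*(i) Under $H_0$, the rejection probability of $\Psi_N$ tends to $\alpha$, uniformly over $\|k\|\le R$.*

*(ii) Under Assumption 1.4, it tends to $1$ for every $k$ and every $h$ with $\rho(h)>0$.*

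*(iii) Under Assumptions 1.4 and 1.6, if $L_N\to\infty$, it tends to $1$ uniformly over $\|k\|\le R$, $\|h\|\le R$ and $\rho(h)\ge L_N\overline\rho_N$.*

**Theorem 1.4.** *Suppose that Assumptions 1.1, 1.2, 1.4 and 1.6 hold and the errors are normal. For all $R,\epsilon>0$ there is a $c=c(R,\epsilon,K,\sigma)>0$ with the following property. For every $N$, every test of level $\alpha$ has power at most $\alpha+\epsilon$ against some model with $k=0$, $\|h\|\le R$ and $\rho(h)\ge c\underline\rho_N$. This holds even if $\sigma$ and the law of $X_1$ are known.*

**Remark 1.2.** Theorem 1.2 of [7] detects $h$ only through its projection on the first $p$ components, whereas Theorem 1.3(ii) has no such restriction. The rates $\overline\rho_N$ and $\underline\rho_N$ have the same order in Example 2.3, but we do not claim this for every spectrum. As in [7], the curves are fully observed and the errors are homoscedastic.

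## 2. Examples

**Example 2.1.** Let $\xi,\zeta$ be independent standard normal variables, and put

$$
X_1=\xi v_1+\tfrac12(\xi^2-1+\zeta)v_2,\qquad k=v_2,\qquad h=0,\qquad p=1 .
$$

The two scores are uncorrelated, with $\lambda_1=1$ and $\lambda_2=3/4$. Since $Y_1=\mu+\frac12(\xi^2-1)+\frac12\zeta+\varepsilon_1$ and $\hat v_1\to\pm v_1$, the law of large numbers gives

$$U_N/N\xrightarrow{P}\frac{2}{1+4\sigma^2}.$$

Hence $U_N$ rejects the true hypothesis with probability tending to one. The first score is normal, so the relaxation of Gaussianity proposed in Remark 1.1 of [7] is not sufficient as stated. The scores have a joint density and all moments, so Theorem 1.2(ii) applies.

**Example 2.2.** Let $X_1^c=\sum_j\lambda_j^{1/2}\xi_jv_j$, where the $\xi_j$ are independent and standardized. Assume $\sup_jE\xi_j^8<\infty$ and $\inf_j\theta_j>0$, where $\theta_j=E\xi_j^4-1-(E\xi_j^3)^2$. Every Gaussian process is of this form. Assumption 1.4 follows by expanding the fourth power.

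If $h(s,t)=\sum a_{ij}v_i(s)v_j(t)$ and $c_{ij}=(\lambda_i\lambda_j)^{1/2}a_{ij}$, then

$$
\rho^2(h)=2\sum_{i\ne j}c_{ij}^2+\sum_i\theta_ic_{ii}^2 .
$$

Whittle's inequality [16] bounds $\|\sum c_{ij}(\xi_i\xi_j-E\xi_i\xi_j)\|_4^2$ by a constant multiple of $\sum c_{ij}^2$. Thus Assumptions 1.5 and 1.6 hold. The $\gamma_d$ are the numbers $2\lambda_i\lambda_j$, $i<j$, and $\lambda_i^2\operatorname{var}(\xi_i^2)$, arranged in decreasing order.

**Example 2.3.** In Example 2.2, let $\lambda_j\asymp j^{-\beta}$ with $\beta>1$. The number of pairs with $ij\le x$ has order $x\log x$, so $\gamma_d\asymp(d^{-1}\log(d+1))^\beta$. Taking $d\asymp(N\log^\beta N)^{2/(2\beta+1)}$ in both rates, and noting that $\underline\rho_N^{\,2}\le\gamma_d+d^{1/2}/N$ for every $d$, we find that the squared minimax separation rate is

$$
N^{-2\beta/(2\beta+1)}(\log N)^{\beta/(2\beta+1)} .
$$

For Brownian motion it is $N^{-4/5}(\log N)^{2/5}$.

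If $\lambda_j\asymp e^{-\beta j}$, then $\log(1/\gamma_d)\asymp d^{1/2}$ for large $d$. Taking for $d$ a large multiple of $\log^2N$ in $\overline\rho_N$ and a small one in $\underline\rho_N$ gives the squared rate $N^{-1}\log N$. The same test $\Psi_N$ attains all of these rates.

## 3. Proof of Theorem 1.1

We begin with notation that is used in all the proofs. Let

$$
\mathbf Th=(Q_h(X_n-\bar X))_{n\le N},\qquad \mathbf T_0h=(Q_h(X_n^c)-EQ_h(X_1^c))_{n\le N},
$$

so that $\mathbf K=\mathbf{TT}^*$. By (1.1),

$$
(\mathbf I-\mathbf P)\mathbf Y=\mathbf t+(\mathbf I-\mathbf P)\boldsymbol\varepsilon,\qquad \mathbf t=(\mathbf I-\mathbf P)(\mathbf Xk+\mathbf T_0h). \tag{3.1}
$$

Each $G_r$ is continuous, and the standardized $\chi^2(r)$ law tends to the normal law. Therefore

$$
\lim_{\epsilon\downarrow0}\sup_{r,x}\{G_r(x+\epsilon r^{1/2})-G_r(x)\}=0. \tag{3.2}
$$

Consequently, terms of order $o_P(r^{1/2})$ do not affect a chi-square approximation.

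Now assume the conditions of Theorem 1.1. If $\mathbf O$ is orthogonal and $\mathbf{O1}=\mathbf 1$, then $\mathbf{OX}$ and $\mathbf X$ have the same Gaussian law. Replacing $\mathbf X$ by $\mathbf{OX}$ preserves $\hat C$ and replaces $\mathbf u_j$ by $\mathbf{Ou}_j$. Hence, given $\hat C$, the $\mathbf u_j$ form a uniformly distributed orthonormal frame in $\mathbf 1^\perp$. There are at least $p$ of them almost surely, and Lemma 6.3 gives $r=p(p+1)/2$.

Let $\mathcal F=\sigma(\hat C,\mathbf u_1,\dots,\mathbf u_p)$. The matrices $\mathbf P,\mathbf H,\mathbf M$ are $\mathcal F$-measurable. Under $H_0$,

$$
\mathbf t=\sum_{j>p}(N\hat\lambda_j)^{1/2}\langle k,\hat v_j\rangle\mathbf u_j .
$$

Thus $|\mathbf t|$ is a function of $\hat C$. Given $\mathcal F$, the vector $\mathbf t$ is uniform on a sphere in the range of $\mathbf I-\mathbf P$ and is independent of $\boldsymbol\varepsilon$.

If the errors are normal, (3.1) is conditionally spherically symmetric in that range and has no atom at zero. Its direction then has the same law as that of a standard normal vector, which proves (i).

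For (ii) and (iii) we let all parameters depend on $N$, which gives the uniformity. Put $m=N-1-p$, $s^2=|\mathbf t|^2/m$ and $\tau^2=s^2+\sigma^2$. Let $\mathbf z$ be an independent standard normal vector in $\mathbb R^N$. Given $\mathcal F$, the vector $(\mathbf I-\mathbf P)\mathbf Y/\tau$ has the law of $(\mathbf I-\mathbf P)(\boldsymbol\eta+\theta\mathbf z)$, where

$$
\eta_n=\frac{sz_n+\varepsilon_n}{\tau},\qquad \theta=\frac s\tau\Big(\frac{m^{1/2}}{|(\mathbf I-\mathbf P)\mathbf z|}-1\Big)=O_P(N^{-1/2}).
$$

The $\eta_n$ are conditionally independent, identically distributed and standardized, and $\eta_n^4\le8(z_n^4+\varepsilon_n^4/\sigma^4)$. By (6.1),

$$
|\mathbf H(\boldsymbol\eta+\theta\mathbf z)|=|\mathbf H\boldsymbol\eta|+O_P((r/N)^{1/2}),\qquad |\mathbf M(\boldsymbol\eta+\theta\mathbf z)|=\nu^{1/2}+O_P(1). \tag{3.3}
$$

In this representation, $S_N=|\mathbf H\boldsymbol\eta|^2+O_P(rN^{-1/2})$, and the remainder is $o_P(r^{1/2})$. Lemma 6.3 gives $\delta=o_P(1)$. Now Lemma 6.1 and (3.2) prove (ii).

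Since $(\mathbf I-\mathbf P)\mathbf w=\mathbf{HY}$, we have

$$
U_N=\frac N\nu S_N+\frac{N|\mathbf{Pw}|^2}{|\mathbf{MY}|^2}. \tag{3.4}
$$

Given $\mathcal F$, the vector (3.1) has mean zero and covariance $\tau^2(\mathbf I-\mathbf P)$. Lemma 6.3 therefore yields $|\mathbf{Pw}|^2/\tau^2=O_P(pr/N)$. Together with (3.3) and $N-\nu\le3r$, this gives $U_N-S_N=O_P(r^2/N)$. The difference is $o_P(r^{1/2})$ if $p=o(N^{1/3})$.

Otherwise $r^{3/2}/N\ge c>0$ along a subsequence. By (3.4) and (ii), along this subsequence,

$$
P(U_N\le r)\le P(S_N\le r-r^2/N)\le\Phi(-c/\sqrt2)+o(1),
$$

where $\Phi$ is the standard normal distribution function. As $G_r(r)\to1/2$, part (iii) follows. ∎

## 4. Proof of Theorem 1.2

(i) Lemma 6.4 shows that $\nu/N\to1$ and $|\mathbf t|\to0$ in probability. It also gives $|\mathbf t|^2\le R^2\operatorname{tr}\hat C$ whenever $\|k\|\le R$. So $|\mathbf t|^2=o_P(r^{1/2})$, both for fixed $k$ and for bounded sequences $k=k_N$ when $r\to\infty$.

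The cross term $\mathbf t^T\mathbf H\boldsymbol\varepsilon$ has conditional variance at most $\sigma^2|\mathbf t|^2$. Hence Lemma 6.2 and $r=o_P(N)$ give

$$
S_N=|\mathbf H\boldsymbol\varepsilon|^2/\sigma^2+o_P(r^{1/2}). \tag{4.1}
$$

Put $\omega^2=1+(\kappa-3)\delta/2$. Then $\omega^2\ge\min\{1,(\kappa-1)/2\}>0$, and $\hat\omega-\omega=o_P(1)$ by Lemma 6.2. The claim follows from Lemma 6.1 and (3.2).

(ii) Fix $p$ and let $m=\max\{j:\lambda_j=\lambda_p\}$. Let $\Pi_m$ be the projection onto the span of $v_1,\dots,v_m$. For $i\le p$ we have $\|(C-\hat\lambda_i)\hat v_i\|\le\|\hat C-C\|_{\rm op}\to0$ and $\hat\lambda_i\to\lambda_i>\lambda_{m+1}$. It follows that $\|(I-\Pi_m)\hat v_i\|\to0$.

Let $\hat h$ range over the symmetric kernels of norm one built from $\hat v_1,\dots,\hat v_p$, and put $\tilde h=\Pi_m\hat h\Pi_m$. Then $\|\hat h-\tilde h\|=o_P(1)$ uniformly. Also

$$\|\mathbf T\|_{\rm op}^2\le\sum_n\|X_n-\bar X\|^4=O_P(N).$$

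Let $g_h$ be the residual of $Q_h$ after projection onto the space $\mathcal A$ defined before Lemma 6.5. The kernels $\tilde h$ lie in a fixed finite-dimensional space. Applying Lemma 6.5(b) to a basis of that space and using (6.3), we obtain

$$
\sup_{\hat h}|(\mathbf I-\mathbf P)\mathbf T\hat h-\mathbf g_{\tilde h}|=o_P(N^{1/2}).
$$

Uniformly on bounded subsets of the same space, $N^{-1}|\mathbf g_h|^2\to\rho^2(h)$ and $\max_n|g_h(X_n^c)|=o_P(N^{1/2})$. By Assumption 1.5, $\rho$ is a norm on it. Thus the vectors $(\mathbf I-\mathbf P)\mathbf T\hat h$ have length at least $cN^{1/2}$ with probability tending to one, while their coordinates are uniformly $o_P(N^{1/2})$. Consequently $P(r=p(p+1)/2)\to1$ and

$$
\delta\le\max_nH_{nn}=\max\{y_n^2:\ n\le N,\ \mathbf y\in\mathcal W_p,\ |\mathbf y|=1\}\xrightarrow{P}0 .
$$

In particular $\omega\to1$. Relation (4.1), which did not use Assumption 1.3, and Lemma 6.1 give the limit of $S_N$.

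For a sequence $p=o(N^{1/2})$ we have $r=o(N)$. By passing to subsequences we may assume that $p$ is constant or $p\to\infty$. The first case has been treated. In the second, $\mathcal W_p$ eventually contains each $\mathcal W_{p_0}$, so $r\to\infty$ in probability. ∎

## 5. Proofs of Theorems 1.3 and 1.4

**Proof of Theorem 1.3.** By Lemmas 6.4 and 6.6, $\mathcal W^*$ is well defined with probability tending to one, and $\log N\le r=O(N^{4/5})$. Part (i) thus follows from Theorem 1.2(i).

For (ii) and (iii), consider any sequence of models with $\|k\|,\|h\|\le R$. The choice of $\mathcal W^*$ gives

$$
\|\mathbf{MT}\|_{\rm op}^2=N\hat\gamma_{r+1}\le r^{1/2}(\operatorname{tr}\hat C)^2 .
$$

By (3.1), Lemma 6.4 and (6.3),

$$
|\mathbf{Mt}|^2=O_P(r^{1/2}),\qquad |\mathbf t|=|(\mathbf I-\mathbf P)\mathbf T_0h|+O_P(1). \tag{5.1}
$$

In case (ii), Lemma 6.5(b) gives $N^{-1}|(\mathbf I-\mathbf P)\mathbf T_0h|^2\to\rho^2(h)>0$, while $r^{1/2}=O(N^{2/5})$. In case (iii), Lemma 6.5(c) gives $|(\mathbf I-\mathbf P)\mathbf T_0h|^2\ge N\rho^2(h)(1-o_P(1))$, while $r^{1/2}=O_P(N\overline\rho_N^{\,2})$ by Lemma 6.6.

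Since $|\mathbf{Ht}|^2=|\mathbf t|^2-|\mathbf{Mt}|^2$, in both cases $|\mathbf{Ht}|^2/r^{1/2}\to\infty$ in probability. By (6.1),

$$
|\mathbf{HY}|^2=\sigma^2r+|\mathbf{Ht}|^2+O_P(r^{1/2}+|\mathbf{Ht}|).
$$

Lemma 6.2 applies because of (5.1). It shows that $|\mathbf{MY}|^2/\nu=\sigma^2+O_P(N^{-1/2})$ and that $\hat\omega$ and $1/\hat\omega$ are bounded in probability. Hence $(V_N-r)/r^{1/2}\to\infty$ in probability. The critical value is $r+O(r^{1/2})$, so the power tends to one. ∎

**Proof of Theorem 1.4.** We use Ingster's method of random signs (see Baraud [1]), conditionally on the predictors. We may assume $\underline\rho_N>0$. Let $d$ attain the maximum in its definition, and let $\phi_j$ be the orthonormal eigenkernels belonging to the $\gamma_j$. The functions

$$f_j=\gamma_j^{-1/2}\{Q_{\phi_j}-EQ_{\phi_j}(X_1^c)\},\qquad j\le d,$$

are orthonormal, and $\|f_j\|_4\le K$ by Assumption 1.6.

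For $\boldsymbol\zeta\in\{-1,1\}^d$ and $0<c_0\le R^2$, put

$$
h_{\boldsymbol\zeta}=a\sum_{j\le d}\zeta_j\gamma_j^{-1/2}\phi_j,\qquad a^2=c_0\underline\rho_N^{\,2}/d .
$$

Then $\|h_{\boldsymbol\zeta}\|^2\le c_0$, and Assumption 1.6 gives $\rho(h_{\boldsymbol\zeta})\ge c_0^{1/2}\underline\rho_N/K$. Take $k=0$ and $\mu=-EQ_{h_{\boldsymbol\zeta}}(X_1^c)$, so that $\mathbf Y=a\mathbf F\boldsymbol\zeta+\boldsymbol\varepsilon$ with $F_{nj}=f_j(X_n^c)$.

Let $\mathbf G=a^2\sigma^{-2}\mathbf F^T\mathbf F$. Since $a^2\le c_0/(Nd^{1/2})$ and $d\le N$,

$$
E\|\mathbf G\|_F^2\le a^4\sigma^{-4}(N^2d+NK^4d^2)\le c_0^2\sigma^{-4}(1+K^4). \tag{5.2}
$$

Let $\Lambda$ be the conditional likelihood ratio of the uniform mixture over $\boldsymbol\zeta$ with respect to the null model $\mathbf Y=\boldsymbol\varepsilon$. Take an independent copy $\boldsymbol\zeta'$ and a standard normal vector $\mathbf z$. Using $\cosh x\le e^{x^2/2}$ twice, we get, given the predictors and on the event $\|\mathbf G\|_F<1$,

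$$
E\Lambda^2=Ee^{\boldsymbol\zeta^T\mathbf G\boldsymbol\zeta'}\le Ee^{|\mathbf G\boldsymbol\zeta|^2/2}=Ee^{\mathbf z^T\mathbf G\boldsymbol\zeta}\le Ee^{|\mathbf{Gz}|^2/2}=\det(\mathbf I-\mathbf G^2)^{-1/2}\le(1-\|\mathbf G\|_F^2)^{-1/2}.
$$

The conditional total variation distance is at most $(E\Lambda^2-1)^{1/2}$. By (5.2) and Markov's inequality, the unconditional distance is at most $\epsilon$ if $c_0$ is small enough in terms of $\epsilon,K,\sigma$. The average power over $\boldsymbol\zeta$ is then at most $\alpha+\epsilon$. ∎

## 6. Technical lemmas

We write $s_j(\cdot)$ for singular values, $\|\cdot\|_F$ for the Hilbert–Schmidt norm and $\|\cdot\|_{(4)}$ for the Schatten 4-norm. If $\eta_1,\dots,\eta_N$ are independent, identically distributed and standardized with $E\eta_1^4=\kappa$, and $\mathbf A$ is symmetric, then

$$
\operatorname{var}(\boldsymbol\eta^T\mathbf A\boldsymbol\eta)=2\|\mathbf A\|_F^2+(\kappa-3)\sum_nA_{nn}^2\le(\kappa+2)\|\mathbf A\|_F^2. \tag{6.1}
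$$

Results like our first lemma are known; see Bhansali *et al.* [2] and Calhoun [3]. We prove the version that we need.

**Lemma 6.1.** *Let the law of $\eta_1$ vary with $N$ in a family with uniformly integrable fourth powers. Let $\mathbf H$ be a nonrandom projection of rank $r\ge1$, and put $\omega^2=1+(\kappa-3)\delta/2$. If $\delta/r\to0$ and $\liminf\omega>0$, then*

$$
\sup_x\big|P\big(r+(|\mathbf H\boldsymbol\eta|^2-r)/\omega\le x\big)-G_r(x)\big|\to0 .
$$

We apply the lemma conditionally. If its conditions hold in probability, then so does its conclusion, as one sees by passing to almost surely convergent subsequences.

**Proof.** We may assume that $r$ is constant or $r\to\infty$. In the first case $\max_nH_{nn}\to0$ and $\omega\to1$. The Lindeberg–Feller theorem then shows that the coordinates of $\mathbf H\boldsymbol\eta$ in an orthonormal basis of the range of $\mathbf H$ are asymptotically standard normal.

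Let $r\to\infty$, and let $\mathbf D$ be the strictly lower triangular part of $\mathbf H$. We bound $\mathbf D$ by the matrix form of M. Riesz's argument for conjugate functions. Put $\mathbf A=\mathbf D+\mathbf D^T$ and $\mathbf B=\mathbf D-\mathbf D^T$. Expanding $\operatorname{tr}(\mathbf A+\mathbf B)^4=0$ and using Hölder's inequality gives

$$
\|\mathbf B\|_{(4)}^4=-\operatorname{tr}\mathbf A^4-4\operatorname{tr}\mathbf A^2\mathbf B^2-2\operatorname{tr}(\mathbf{AB})^2\le6\|\mathbf A\|_{(4)}^2\|\mathbf B\|_{(4)}^2 .
$$

Since $\|\mathbf A\|_{\rm op}\le1$ and $\|\mathbf A\|_F^2\le r$, we conclude that $\|\mathbf D^T\mathbf D\|_F^2=\|\mathbf D\|_{(4)}^4\le16r$. In particular $\|\mathbf D\|_{\rm op}^2\le4r^{1/2}$.

With $L_n=(\mathbf D\boldsymbol\eta)_n$, the variable $|\mathbf H\boldsymbol\eta|^2-r$ is the sum of the martingale differences $H_{nn}(\eta_n^2-1)+2\eta_nL_n$. Their conditional variances add up to

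$$
(\kappa-1)\sum_nH_{nn}^2+4E\eta_1^3\sum_nH_{nn}L_n+4|\mathbf D\boldsymbol\eta|^2 .
$$

This sum has mean $2r\omega^2$. Its variance is $O(r^{3/2})$, by (6.1) and the bounds on $\mathbf D$.

It remains to check Lindeberg's condition at scale $r^{1/2}$. It holds for the terms $H_{nn}(\eta_n^2-1)$ by uniform integrability, since $H_{nn}\le1$ and $\sum H_{nn}^2\le r$. It holds for the terms $\eta_nL_n$ since $\sum_nE(\eta_nL_n)^4=O(\sum_nH_{nn}^2)=O(r)$. By the martingale central limit theorem (Hall and Heyde [5], Corollary 3.1), $(|\mathbf H\boldsymbol\eta|^2-r)/(2r\omega^2)^{1/2}$ is asymptotically standard normal. The same is true of the standardized $\chi^2(r)$ law. ∎

**Lemma 6.2.** *If Assumption 1.2 holds, $\nu/N\xrightarrow{P}1$ and $|\mathbf{Mt}|^4=o_P(N)$, then $|\mathbf{MY}|^2/\nu=\sigma^2+O_P(N^{-1/2})$ and $\hat\kappa\xrightarrow{P}\kappa$.*

**Proof.** We condition on the predictors. By (6.1),

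$$|\mathbf{MY}|^2=\sigma^2\nu+O_P(N^{1/2})+O_P(|\mathbf{Mt}|)+|\mathbf{Mt}|^2,$$

which gives the first claim. Next, $\mathbf e-\boldsymbol\varepsilon=\mathbf{Mt}-(\mathbf I-\mathbf M)\boldsymbol\varepsilon$. The fourth powers of the coordinates of the first term add up to at most $|\mathbf{Mt}|^4$. For the second term, the corresponding sum has conditional mean at most

$$c\sum_n(1-M_{nn})^2\le c(N-\nu).$$

Thus $\sum(e_n-\varepsilon_n)^4=o_P(N)$. Minkowski's inequality and the law of large numbers finish the proof. ∎

**Lemma 6.3.** *Under the conditions of Theorem 1.1, $r=p(p+1)/2$ almost surely. Moreover, $\mathbf w=\mathbf L(\mathbf I-\mathbf P)\mathbf Y$ for a matrix $\mathbf L$ determined by the span of $\mathbf u_1,\dots,\mathbf u_p$. If $p=o(N^{1/2})$, then*

$$
\delta=O_P(r/N),\qquad \|\mathbf{PL}\|_F^2=O_P(pr/N).
$$

**Proof.** All these objects depend only on the span of $\mathbf u_1,\dots,\mathbf u_p$, which is uniformly distributed in $\mathbf 1^\perp$. We may therefore replace the score vectors of the observations by $z_n-\bar z$, where $z_1,\dots,z_N$ are independent $N(0,\mathbf I_p)$.

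Let $\mathbf Z_1$ have rows $(1,z_n^T)$. Let $\mathbf Z_2$ have rows with entries $z_{ni}z_{nj}$, $i<j$, and $(z_{ni}^2-1)/\sqrt2$. The rows $\psi(z_n)$ of $\mathbf Z=(\mathbf Z_1,\mathbf Z_2)$ consist of $D=1+p+p(p+1)/2$ orthonormal polynomials. These are linearly independent and the $z_n$ have a density, so $\mathbf Z$ has full column rank almost surely. This gives the value of $r$.

Every polynomial $f$ of degree at most two in Gaussian variables satisfies $\|f\|_4\le3\|f\|_2$ (Janson [8], Theorem 5.10). We now use the small-ball argument of Koltchinskii and Mendelson [10]. If $\|f\|_2=1$, the Paley–Zygmund inequality gives $P(|f|\ge1/2)\ge1/144$. The sets $\{|f|\ge1/2\}$ form a Vapnik–Chervonenkis class of dimension $O(D)=o(N)$, so their empirical frequencies are uniformly consistent. Hence, for some $c>0$, with probability tending to one,

$$
\mathbf Z^T\mathbf Z\ge cN\mathbf I. \tag{6.2}
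$$

On this event $H_{nn}\le|\psi(z_n)|^2/(cN)$. As $E|\psi(z_1)|^4\le81D^2$ and $D\le3r$, the bound on $\delta$ follows.

Let $\tilde{\mathbf Z}_2$ be obtained by evaluating the same quadratics at $z_n-\bar z$ and centering the columns. Since $(\mathbf I-\mathbf P)\tilde{\mathbf Z}_2=(\mathbf I-\mathbf P)\mathbf Z_2$, we can take

$$
\mathbf L=\tilde{\mathbf Z}_2\{\mathbf Z_2^T(\mathbf I-\mathbf P)\mathbf Z_2\}^{-1}\mathbf Z_2^T(\mathbf I-\mathbf P).
$$

By (6.2) the matrix in braces is at least $cN\mathbf I$, so $\|\mathbf{PL}\|_F^2\le\|\mathbf P\tilde{\mathbf Z}_2\|_F^2/(cN)$.

The entries of $\mathbf Z_1^T\mathbf Z_2$ are sums of $N$ independent centered variables with bounded variance. Hence

$$\|\mathbf{PZ}_2\|_F^2\le\|\mathbf Z_1^T\mathbf Z_2\|_F^2/(cN)=O_P(pr),$$

and centering the columns can only decrease the left side. Finally, the centered $\mathbf Z_2$ differs from $\tilde{\mathbf Z}_2$ by the entries $\bar z_i(z_{nj}-\bar z_j)+\bar z_j(z_{ni}-\bar z_i)$, divided by $\sqrt2$ if $i=j$. Each has second moment at most $2/N$. Therefore $\|\mathbf P\tilde{\mathbf Z}_2\|_F^2=O_P(pr)$. ∎

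From now on Assumption 1.1 is in force and $q=\hat q$. By the law of large numbers in Hilbert spaces, $\|\hat C-C\|_{\rm op}\to0$ and $\operatorname{tr}\hat C\to\operatorname{tr}C>0$ almost surely. Lemmas 6.4 and 6.6 compare empirical and population eigenvalue tails, as do Shawe-Taylor *et al.* [15] and Lundborg *et al.* [12].

**Lemma 6.4.** *We have $\hat q=o_P(N)$ and $\|(\mathbf I-\mathbf P)\mathbf X\|_{\rm op}^2\le\operatorname{tr}\hat C$. For each fixed $k\in L^2$, $|(\mathbf I-\mathbf P)\mathbf Xk|\xrightarrow{P}0$.*

**Proof.** For every $m$,

$$
\hat q\le m+N\sum_{j>m}\hat\lambda_j\big/\operatorname{tr}\hat C,\qquad E\sum_{j>m}\hat\lambda_j\le E\operatorname{tr}\{(I-\Pi_m)\hat C\}\le\sum_{j>m}\lambda_j .
$$

Letting $N\to\infty$ and then $m\to\infty$ proves the first claim.

The operator $A=(\mathbf I-\mathbf P)\mathbf X$ maps $\hat v_j$ to zero for $j\le\hat q$ and to $(N\hat\lambda_j)^{1/2}\mathbf u_j$ otherwise. By (1.5),

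$$\|A\|_{\rm op}^2\le\operatorname{tr}\hat C,\qquad \|A\hat C\|_{\rm op}\le(\operatorname{tr}\hat C)^{3/2}/N .$$

It follows that $\|AC\|_{\rm op}\to0$. So $Ak\to0$ for $k$ in the range of $C$, while $Ak=0$ almost surely for $k$ in the kernel of $C$. The sum of these two spaces is dense and $\|A\|_{\rm op}=O_P(1)$, which gives the last claim. ∎

Let $\bar X^c=\bar X-EX_1$, and regard $h$ as an integral operator. The vector $\mathbf T_0h-\mathbf Th-2\mathbf X(h\bar X^c)$ is a multiple of $\mathbf 1$. Lemma 6.4 thus implies

$$
\|(\mathbf I-\mathbf P)(\mathbf T-\mathbf T_0)\|_{\rm op}\le2(\operatorname{tr}\hat C)^{1/2}\|\bar X^c\|=o_P(1). \tag{6.3}
$$

Let $\mathcal A$ be the closure of the functions $c+\langle u,\cdot\rangle$ in the $L^2$ space of the law of $X_1^c$. For a function $f$ we write $\mathbf f=(f(X_n^c))_{n\le N}$. The next lemma shows that $\mathbf P$, despite its large and random rank, does not absorb the nonlinear signal.

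**Lemma 6.5.** *Suppose that Assumption 1.4 holds.*

*(a) If $g=g_N$ is orthogonal to $\mathcal A$ and $\sup_N\|g_N\|_4<\infty$, then $|\mathbf{Pg}|^2=o_P(N)$.*

*(b) If $f\in L^2$ is fixed and $g$ is its residual after projection onto $\mathcal A$, then $|(\mathbf I-\mathbf P)\mathbf f-\mathbf g|^2=o_P(N)$.*

*(c) Under Assumption 1.6, every sequence $h=h_N$ satisfies $|(\mathbf I-\mathbf P)\mathbf T_0h|^2\ge N\rho^2(h)(1-o_P(1))$.*

**Proof.** (a) Let $\bar g$ be the mean of the coordinates of $\mathbf g$, and put

$$
Z=N^{-1/2}\mathbf X^*\mathbf g,\qquad Bu=\sum_{j\le\hat q}(N\hat\lambda_j)^{-1/2}\langle u,\hat v_j\rangle\hat v_j .
$$

Then $N^{-1}|\mathbf{Pg}|^2=\bar g^2+\|BZ\|^2$ and $\bar g=O_P(N^{-1/2})$. By (1.5), $\|B\|_{\rm op}^2\le1/\operatorname{tr}\hat C$, and clearly $\|B\hat C\|_{\rm op}^2\le\hat\lambda_1/N$. Hence $\|BC\|_{\rm op}\to0$, and so $\|B\Pi_m\|_{\rm op}\to0$ whenever $\lambda_m>0$.

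We have $Z=Z_0+o_P(1)$, where $Z_0=N^{-1/2}\sum_ng(X_n^c)X_n^c$. Its summands are centered because $g\perp\mathcal A$. Therefore, for $m\ge0$,

$$
E\|(I-\Pi_m)Z_0\|^2\le\|g\|_4^2\,\big(E\|(I-\Pi_m)X_1^c\|^4\big)^{1/2}\le K^2\|g\|_4^2\sum_{j>m}\lambda_j .
$$

Now use

$$\|BZ\|\le\|B\Pi_m\|_{\rm op}\|Z\|+\|B\|_{\rm op}\|(I-\Pi_m)Z\|.$$

Let $N\to\infty$, and then let $m$ increase to the rank of $C$.

(b) Since $EN^{-1}|(\mathbf I-\mathbf P)\mathbf f-\mathbf g|^2\le4\|f\|_2^2$, the functions satisfying (b) form a closed subspace of $L^2$. It contains the affine functions by Lemma 6.4, and hence all of $\mathcal A$. By Fatou's lemma, the inequality in Assumption 1.4 extends to the centered elements of $\mathcal A$, so $\mathcal A\subset L^4$. The residual of a bounded function is thus in $L^4$, and (a) shows that the subspace contains all bounded functions. These are dense in $L^2$.

(c) We may assume $\rho(h)>0$. Write $f=(Q_h-EQ_h(X_1^c))/\rho(h)=g+\ell$ with $\ell\in\mathcal A$ and $g\perp\mathcal A$. Then

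$$Efg=Eg^2=1,\qquad \|f\|_4\le K,\qquad \|\ell\|_4\le K\|\ell\|_2\le K^2 .$$

By Chebyshev's inequality, $\mathbf f^T\mathbf g/N$ and $|\mathbf g|^2/N$ tend to $1$ in probability, and $|\mathbf f|^2=O_P(N)$. Part (a) now gives

$$
|(\mathbf I-\mathbf P)\mathbf f|\ge\frac{\mathbf f^T\mathbf g-|\mathbf f|\,|\mathbf{Pg}|}{|\mathbf g|}=N^{1/2}(1+o_P(1)).\qquad∎
$$

**Lemma 6.6.** *The number $r$ in (1.7) satisfies $r\le2\lceil N^{4/5}\rceil$. Under Assumption 1.4, $r^{1/2}=O_P(N\overline\rho_N^{\,2})$.*

**Proof.** We have $N\hat\gamma_j=s_j^2((\mathbf I-\mathbf P)\mathbf T)$. By Weyl's inequality, $s_{2d}^2(A)\le\|A-A'\|_F^2/d$ whenever $A'$ has rank at most $d$.

First let $d=\lceil N^{4/5}\rceil$, and remove from $\mathbf T$ the $d$ rows with the largest $\|X_n-\bar X\|$. Since $\sum_n\|X_n-\bar X\|^2=N\operatorname{tr}\hat C$, each remaining row has $\|X_n-\bar X\|^2\le N\operatorname{tr}\hat C/d$. Thus

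$$
N\hat\gamma_{2d}\le N^2(\operatorname{tr}\hat C)^2/d^2\le d^{1/2}(\operatorname{tr}\hat C)^2,
$$

which proves the first claim.

Next let $d$ attain the minimum defining $\overline\rho_N$, and let $\Pi'$ be the projection onto the span of $\phi_1,\dots,\phi_d$. Then

$$E\|\mathbf T_0(I-\Pi')\|_F^2=N\sum_{j>d}\gamma_j .$$

Together with (6.3) and $N\overline\rho_N^{\,2}\ge d^{1/2}\ge1$, this gives $N\hat\gamma_{2d}=O_P(N\overline\rho_N^{\,2})$. For $L\ge2$, the integer $d'=\lceil(LN\overline\rho_N^{\,2})^2\rceil$ is at least $2d$. If $L$ is large, it satisfies the inequality in (1.7) with probability arbitrarily close to one for all large $N$, and then $r\le d'$. ∎
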